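\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short derivation of the cubic GP hierarchy]
{A short derivation of the cubic Gross-Pitaevskii hierarchy
in $d=3$ in spacetime norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of T.~Chen and Pavlovi\'c
that the BBGKY hierarchy of a Bose gas in $\R^3$, with scaling parameter
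$0<\beta<\frac14$, converges to the cubic Gross-Pitaevskii (GP) hierarchy,
strongly in the spacetime norms of Klainerman and Machedon. The boardgame
argument is replaced by the Leibniz rule, which writes every Duhamel iterate as
a sum of tensor products of operators between Hilbert spaces. The initial data
need not be factorized, and need no regularity beyond the energy space.
\end{abstract}

\maketitle

\section{Introduction}

We derive the defocusing cubic Gross-Pitaevskii (GP) hierarchy from the dynamics
of $N$ bosons in $\R^3$ with pair potential $N^{3\beta-1}V(N^\beta x)$. Both the
marginal density matrices and the interaction terms of their evolution equations
converge strongly as $N\to\infty$. This is the main theorem of T.~Chen and
Pavlovi\'c in \cite{CP}, and the purpose of this paper is to give it a simpler
proof.

\subsection{The GP limit and spacetime norms}

Erd\H os, Schlein and Yau \cite{ESY} obtained the cubic nonlinear Schr\"odinger
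equation (NLS) from the $N$-body problem by showing that weak limit points of
the marginals solve the GP hierarchy, and that its solutions are unique. The
difficulty in the second part is that $j$ iterations of the Duhamel formula
produce about $j!$ terms, which they organized by Feynman graphs. Klainerman and
Machedon \cite{KM} regrouped these terms by a ``boardgame'' and bounded them by
a Strichartz estimate. This gives uniqueness among solutions whose interaction
terms obey a spacetime bound. That bound was verified for the limit of the
$N$-body dynamics in \cite{KSS} when $d=2$, and in \cite{CP} when $d=3$ and
$\beta<\frac14$.

\subsection{Earlier proofs}

The proof in \cite{CP} works in the spaces of \cite{CP1}. It solves a truncated
BBGKY hierarchy by a fixed point argument, compares it with the full BBGKY
hierarchy and with a truncated GP hierarchy, and removes the truncation by means
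of \cite{CP2}. It also uses the boardgame, a Strichartz estimate for the error
terms, and the energy estimate of \cite{ESY}. T.~Chen and Taliaferro \cite{CT}
lowered the regularity in this scheme from $H^{1+\delta}$ to $H^1$.

X.~Chen \cite{XC} simplified the proof of the spacetime bound for weak limit
points, and X.~Chen and Holmer \cite{CH1,CH2} extended that bound to $\beta<1$.
The shortest route to strong convergence that we know of is \cite{CH3}, where the
BBGKY hierarchy is compared directly with the Hartree hierarchy. It relies on
the boardgame, the energy estimate, a comparison of the Hartree equation with
the NLS in $U$-$V$ spaces, and, for general data, a quantum de Finetti
representation. It also yields rates and allows $\beta<\frac25$, which we do not
pursue. Ammari, Liard and Rouffort \cite{ALR} treat existence and uniqueness for
the limiting hierarchy without the boardgame, through the de Finetti theorem and
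infinite dimensional Liouville equations, but do not address convergence.

\subsection{Main results of this paper}

We prove the theorem of \cite{CP} in the slightly stronger form of Theorem
\ref{thm-main}. In the interaction picture, the Hartree hierarchy is the linear
system satisfied by the tensor powers of a solution of a quadratic equation
$\dot u=A(t)(u\otimes u)$. Let $w_n(t)$ be the Taylor coefficients of the
solution map of that equation. Our main observation is that, by the Leibniz
rule, the entire Duhamel iterate from level $n$ to level $k$ is the operator
\[
  \sum_{n_1+\dots+n_k=n}w_{n_1}(t)\otimes\dots\otimes w_{n_k}(t).
\]
This sum has only $\binom{n-1}{k-1}$ terms. Since the marginals are measured in
Hilbert tensor products, the norm of each term is the product of the norms of
its factors, whether or not the data are factorized.

\begin{remark}
We add some comments on the method and its sources.
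\begin{itemize}
\item The proof uses no boardgame, compactness argument or de Finetti theorem,
and no well-posedness theory for the NLS or the GP hierarchy. It needs one
Strichartz estimate and one energy bound, and we prove both.

\item The passage from a quadratic equation to a linear hierarchy is Carleman's
\cite{Ca}, and the recursion for $w_n$ is of the type used by Wild \cite{Wi}.
Tree expansions of Duhamel iterates occur in \cite{ESY,FKS,CH4}, and their
factorization on product states in \cite{CHPS}. What we add is the use of the
factorization as an operator identity, to estimate the iterates on arbitrary
data.

\item Truncating at a level of order $\log N$ and absorbing the error terms are
ideas of \cite{CP}. The use of the Hartree hierarchy as an intermediate step
comes from \cite{CH3}. The functional in Section \ref{sec-energy} is an $N$-body
version of the higher order energies of \cite{CP3}. The Strichartz estimate is
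that of \cite{KM}.
\end{itemize}
\end{remark}

\section{Definition of the model}

\subsection{The $N$-body Schr\"odinger system}

Let $0\le V\in L^1(\R^3)$ be spherically symmetric, with $\widehat V$ rapidly
decaying. In particular, all derivatives of $V$ lie in $L^2\cap L^\infty$. We fix
$0<\beta<\frac14$ and write
\[
  \sigma=1-4\beta,\quad \kappa_0=\int V,\quad
  V_N(x)=N^{3\beta}V(N^\beta x),\quad V_{ij}=V_N(x_i-x_j).
\]
Constants $C$ never depend on $N$ or on the level $k$. By scaling,
\begin{equation}\label{eq-scaling}
  \|V_N\|_{H^1}+\|V_N\|_{L^\infty}+\|\nabla V_N\|_{L^\infty}
  +\|\nabla^2V_N\|_{L^3}\le CN^{4\beta}.
\end{equation}
Given a permutation symmetric unit vector $\Phi_N(0)\in L^2(\R^{3N})$, let
\[
  \Phi_N(t)=e^{-itH_N}\Phi_N(0),\qquad
  H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_{ij}.
\]
Its marginals $\gamma_N^{(k)}=\tr_{k+1,\dots,N}|\Phi_N\ra\la\Phi_N|$ form the
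sequence $\Gamma_N=(\gamma_N^{(1)},\dots,\gamma_N^{(N)},0,\dots)$.

\subsection{The solution spaces}

Let $S^{(k,\alpha)}=\prod_{j\le k}\la\nabla_{x_j}\ra^\alpha
\la\nabla_{x_j'}\ra^\alpha$. Following \cite{CP1}, we use the spaces $H^\alpha_k$
of kernels and $\cH^\alpha_\xi$ of sequences $\Gamma=(\gamma^{(k)})_{k\ge1}$ with
norms
\[
  \|\gamma^{(k)}\|_{H^\alpha_k}=\|S^{(k,\alpha)}\gamma^{(k)}\|_{L^2(\R^{6k})},
  \qquad
  \|\Gamma\|_{\cH^\alpha_\xi}=\sum_{k\ge1}\xi^k\|\gamma^{(k)}\|_{H^\alpha_k}.
\]
The projection $P_{\le K}$ deletes the components with $k>K$. As Hilbert spaces,
\[
  H^1_k=\g^{\otimes k},\qquad \g:=H^1(\R^3)\otimes H^1(\R^3),
\]
where the $j$-th factor carries the variables $(x_j,x_j')$. A norm without
subscript is the $\g^{\otimes k}$ norm of a kernel, the $L^2$ norm of a wave
function, or an operator norm. The free evolution $U(t)$ acts on each factor $\g$
as the unitary $e^{it(\Delta_x-\Delta_{x'})}$. With
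$D_k=\prod_{j\le k}\la\nabla_{x_j}\ra$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq-HS}
  \|\gamma_N^{(k)}\|\le\tr\big(S^{(k,1)}\gamma_N^{(k)}\big)=\|D_k\Phi_N\|^2,
\end{equation}
with equality if $k=N$.

\subsection{The Hartree and GP hierarchies}

For a potential $v$ and $f\in\g\otimes\g$, set
\begin{equation}\label{eq-Bv}
  (\cB_vf)(x,x')=\int\big(v(x-y)-v(x'-y)\big)f(x,x';y,y)\,dy.
\end{equation}
Let $\cB_{v,j}$ be $\cB_v$ acting on the factors $j,j+1$ of $\g^{\otimes(k+1)}$,
and define
\[
  (Q_N\Gamma)^{(k)}=\sum_{j=1}^k\cB_{V_N,j}\gamma^{(k+1)}.
\]
On symmetric kernels, this is the usual expression
$\sum_j\tr_{k+1}[V_{j,k+1},\gamma^{(k+1)}]$. The Hartree hierarchy is the
equation
\begin{equation}\label{eq-Hartree}
  \Gamma(t)=U(t)\Gamma(0)-i\int_0^tU(t-s)Q_N\Gamma(s)\,ds.
\end{equation}
In the GP hierarchy, $Q_N$ is replaced by the operator $B$ corresponding to
$v=\kappa_0\delta$. As usual, the delta function is understood by approximation:
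$B\Gamma\in L^2_t\cH^1_\xi$ means that $Q_N\Gamma$ converges in this space, with
limit $B\Gamma$. (For the solution constructed below, \eqref{eq-transfer} shows
that every approximate identity gives the same limit.)

\subsection{The BBGKY hierarchy}

The sequence $\Gamma_N$ satisfies \eqref{eq-Hartree} with $Q_N$ replaced by
$B_N$, where
\[
  (B_N\Gamma)^{(k)}=\frac{N-k}N(Q_N\Gamma)^{(k)}
  +\frac1N\sum_{i<j\le k}[V_{ij},\gamma^{(k)}]\qquad(k\le N),
\]
and $(B_N\Gamma)^{(k)}=0$ for $k>N$. At fixed $N$ and $k$, all of these
operators are bounded.

\begin{lemma}\label{lm-crude}
\begin{enumerate}
\item[(a)] $\cB_v:\g\otimes\g\to\g$ has norm at most $C\|v\|_{H^1}$.
\item[(b)] $V_{12}$ has norm at most $CN^{4\beta}$ on $H^1\otimes H^1$.
\item[(c)] $V_{12}\le C(1-\Delta_{x_1})(1-\Delta_{x_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int\la q\ra^{-2}\la p-q\ra^{-2}dq\le\int\la q\ra^{-4}dq<\infty$,
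Cauchy-Schwarz in Fourier space gives
$\int|f(y+z,y)|^2dy\le C\|f\|_{H^1\otimes H^1}^2$ for every $z$. Integrating
against $V_N(z)$ proves (c). The case $z=0$, with Cauchy-Schwarz in $y$ in
\eqref{eq-Bv}, proves (a). For (b), use the product rule and
\eqref{eq-scaling}. The term in which both derivatives fall on the potential is
at most $C\|\nabla^2V_N\|_{L^3}\|\nabla_{x_1}f\|_{L^2}$, by the H\"older and
Sobolev inequalities.
\end{proof}

Consequently, for $k\le N$,
\begin{align}
  \|(Q_N\Gamma)^{(k)}\|&\le CkN^{4\beta}\|\gamma^{(k+1)}\|,\label{eq-Q}\\
  \|((B_N-Q_N)\Gamma)^{(k)}\|&\le Ck^2N^{-\sigma}
     \big(\|\gamma^{(k)}\|+\|\gamma^{(k+1)}\|\big).\label{eq-error}
\end{align}
By (b), $e^{-itH_N}$ is a strongly continuous group on $(H^1)^{\otimes N}$. If
$\Gamma_N(0)\in\cH^1_{\xi'}$, then $\Phi_N(0)$ lies in that space by
\eqref{eq-HS}. In that case each $\gamma_N^{(k)}$ is continuous in time with
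values in $\g^{\otimes k}$, and the BBGKY hierarchy holds in these spaces.

\section{Statement of the main result and outline of the proof}

\begin{theorem}\label{thm-main}
Let $0<\beta<\frac14$, $0<\xi<\xi'<1$, and $a,b_0\ge1$. Assume that
\begin{equation}\label{eq-H1}
  \Gamma_N(0)\to\Gamma_0\quad\text{in }\cH^1_{\xi'},
\end{equation}
and that for all large $N$,
\begin{equation}\label{eq-H2}
  \tr\big(S^{(k,1)}\gamma_N^{(k)}(0)\big)\le b_0^k,\qquad 1\le k\le(\log N)^2.
\end{equation}
Let $K(N)\to\infty$ with $K(N)\le a\log N$.

Then there is $T_0=T_0(\xi,\xi',a,b_0,\beta,V)>0$ with the following property.
For $I=[0,T]$ with $0<T\le T_0$, there exists $\Gamma\in C(I;\cH^1_\xi)$ with
$B\Gamma\in L^2_{t\in I}\cH^1_\xi$ such that
\begin{align}
  \lim_{N\to\infty}\|P_{\le K(N)}\Gamma_N-\Gamma\|_{L^\infty_{t\in I}\cH^1_\xi}
   &=0,\label{eq-lim1}\\
  \lim_{N\to\infty}\|B_NP_{\le K(N)}\Gamma_N-B\Gamma\|_{L^2_{t\in I}\cH^1_\xi}
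   &=0,\label{eq-lim2}
\end{align}
and $\Gamma$ solves the cubic GP hierarchy,
\begin{equation}\label{eq-GP}
  \Gamma(t)=U(t)\Gamma_0-i\int_0^tU(t-s)B\Gamma(s)\,ds.
\end{equation}
\end{theorem}

\begin{remark}\label{rm-compare}
This contains \cite[Theorem 3.1]{CP}. There, the data converge in
$\cH^{1+\delta}_{\xi'}$ for some $\delta>0$, $\beta<\frac1{4+2\delta}$, $K(N)$ is
a particular multiple of $\log N$, and
\[
  \xi<\min\{\eta^3\xi',\,c_\beta/b_1\},
\]
with constants $\eta<1$ and $c_\beta$ that do not depend on the data.

Condition \eqref{eq-H2} is not displayed in that statement, but enters it through
$b_1$. The proof of \cite[Lemma 7.2]{CP} defines $b_1=b_1'/\eta$, where $b_1'$ is
a constant such that $\tr(S^{(k,1)}\gamma_N^{(k)}(t))<(b_1')^k$ for all $k$, $N$
and $t$. The existence of $b_1'$ is an assumption on the data, since it does not
follow from their convergence (see Appendix \ref{app-energy}). It is made
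explicit in \cite{CT,CH3} as a bound on the moments of $H_N$. Condition
\eqref{eq-H2} asks for the inequality defining $b_1'$ only at $t=0$.

In the range of \cite{CP}, we may replace $\xi'$ by $\xi/\eta^3$ and take
$b_0=c_\beta/\xi$, so that $T_0$ depends only on $\xi$, $\beta$ and $V$. Finally,
\cite{CP} sets $\kappa_0=1$ and writes $+i$ in the Duhamel formula. The sign in
\eqref{eq-GP} is the one that matches the differential form of the hierarchy.
\end{remark}

\subsection{Outline of the proof}

There are three steps.

\noindent$\bullet$ \underline{\bf Step 1:} We bound the Duhamel iterates of the
Hartree hierarchy uniformly in $N$. Their sum then converges term by term to a
solution of the GP hierarchy.

\noindent$\bullet$ \underline{\bf Step 2:} We propagate \eqref{eq-H2} in time by
Gronwall's inequality.

\noindent$\bullet$ \underline{\bf Step 3:} The first $L\sim\log N$ marginals
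solve the Hartree hierarchy up to a remainder, which is small by
\eqref{eq-error} and Step 2. By Step 1, its effect vanishes as $N\to\infty$.

\section{From the Hartree hierarchy to the GP hierarchy}\label{sec-Hartree}

Let $I=[0,T]$, and let $Y_k$ be the Banach space of absolutely continuous
functions $u:I\to\g^{\otimes k}$, with norm
\[
  \|u\|_{Y_k}=\|u(0)\|+\int_0^T\|\dot u(t)\|\,dt\ \ge\ \sup_{t\in I}\|u(t)\|.
\]
We identify elements of $\g^{\otimes k}$ with constant functions. In the
interaction picture, $\cB_{V_N}$ becomes
\[
  A_N(t)=-iU(-t)\cB_{V_N}U(t):\g\otimes\g\to\g,
\]
and we write $A_{N,j}(t)$ for its action on the factors $j,j+1$.

\begin{lemma}\label{lm-transfer}
There is $C_*=C_*(V)$ such that for all $1\le j\le k$ and $u\in Y_{k+1}$,
\[
  \|A_{N,j}(t)u(t)\|_{L^2(I;\g^{\otimes k})}\le C_*\|u\|_{Y_{k+1}}.
\]
Moreover, $A_{N,j}u$ converges in $L^2(I;\g^{\otimes k})$ as $N\to\infty$.
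\end{lemma}

\begin{proof}
This is the standard transference argument. The Strichartz estimate of Lemma
\ref{lm-Str} reads $\|\cB_vU(t)f\|_{L^2_t}\le C\|m_vf\|$, where $m_v$ is a
Fourier multiplier given by $\widehat v$. It extends to $\cB_{v,j}$ by expanding
in an orthonormal basis of the remaining factors. Since
\begin{equation}\label{eq-steps}
  u(t)=u(0)+\int_0^T\mathbf 1_{[s,T]}(t)\,\dot u(s)\,ds,
\end{equation}
Minkowski's inequality gives
\begin{equation}\label{eq-transfer}
  \|\cB_{v,j}U(t)u(t)\|_{L^2(I;\g^{\otimes k})}
  \le C\|m_vu(0)\|+C\int_0^T\|m_v\dot u(s)\|\,ds.
\end{equation}
Now $|\widehat V_N|\le\kappa_0$ and $\widehat V_N\to\kappa_0$ pointwise. The
choice $v=V_N$ gives the bound. The choice $v=V_N-V_{N'}$ and dominated
convergence show that the sequence is Cauchy.
\end{proof}

It follows that the Duhamel operators
\[
  \cI_N:Y_{k+1}\to Y_k,\qquad
  (\cI_Nu)(t)=\int_0^t\sum_{j=1}^kA_{N,j}(s)u(s)\,ds,
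\]
have norm at most $kC_*T^{1/2}$ and converge strongly to an operator
$\cI_\infty$. Iterating this bound would produce a factorial. The next
proposition, which is the core of the proof, removes it.

\begin{proposition}\label{prp-iterates}
Let $\rho=8C_*T^{1/2}$. For $1\le k\le n$, $N\le\infty$, and $u\in Y_n$,
\begin{equation}\label{eq-iterates}
  \|\cI_N^{\,n-k}u\|_{Y_k}\le k\binom{n-1}{k-1}\rho^{n-k}\|u\|_{Y_n}.
\end{equation}
\end{proposition}

\begin{proof}
By strong convergence, we may assume $N<\infty$. Then $A_N(t)$ is bounded and
strongly continuous in $t$.

\emph{(1) Factorization.} Define $w_n(t):\g^{\otimes n}\to\g$ by $w_1=\mathbf 1$
and
\[
  w_n(t)=\int_0^tA_N(s)\sum_{l=1}^{n-1}w_l(s)\otimes w_{n-l}(s)\,ds
  \qquad(n\ge2).
\]
These operators are bounded and strongly $C^1$ in $t$. Let
\[
  W_{k,n}(t)=\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}
  w_{n_1}(t)\otimes\dots\otimes w_{n_k}(t).
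\]
Differentiating the $j$-th factor splits $n_j$ into two positive parts in all
possible ways and applies $A_{N,j}$. For fixed $j$, every ordered decomposition
of $n$ into $k+1$ positive parts arises exactly once. Thus, for $k<n$,
\[
  \dot W_{k,n}=\sum_{j=1}^kA_{N,j}W_{k+1,n},\qquad W_{k,n}(0)=0.
\]
Since $W_{n,n}=\mathbf 1$, we conclude that $\cI_N^{\,n-k}f=W_{k,n}f$ for every
$f\in\g^{\otimes n}$.

\emph{(2) Constant $u$.} Set $\mu_1=1$ and
$\mu_n=T^{1/2}\sup_{\|f\|=1}\|\dot w_nf\|_{L^2(I;\g)}$ for $n\ge2$. Then
$\|w_n(t)\|\le\mu_n$ for all $n\geq 1$. We claim that
\begin{equation}\label{eq-product}
  \|(w_{n_1}\otimes\dots\otimes w_{n_k})f\|_{Y_k}
  \le k\,\mu_{n_1}\cdots\mu_{n_k}\|f\|.
\end{equation}
This is clear if all $n_i=1$. Otherwise the function vanishes at $t=0$, and its
derivative is a sum of at most $k$ terms of the form
\[
  (w_{n_1}\otimes\dots\otimes\mathbf 1\otimes\dots\otimes w_{n_k})\,
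  (\mathbf 1\otimes\dot w_{n_j}\otimes\mathbf 1)f.
\]
The first operator has norm at most $\prod_{i\ne j}\mu_{n_i}$, because operator
norms multiply under Hilbert tensor products. Expanding in an orthonormal basis
of the factors on which $\dot w_{n_j}$ does not act, we see that
$(\mathbf 1\otimes\dot w_{n_j}\otimes\mathbf 1)f$ has $L^2_t$ norm at most
$T^{-1/2}\mu_{n_j}\|f\|$, hence $L^1_t$ norm at most $\mu_{n_j}\|f\|$. This proves
\eqref{eq-product}.

Lemma \ref{lm-transfer} and the case $k=2$ of \eqref{eq-product} give
\[
  \mu_n\le2C_*T^{1/2}\sum_{l=1}^{n-1}\mu_l\,\mu_{n-l}.
\]
By induction, $\mu_n\le c_{n-1}(2C_*T^{1/2})^{n-1}\le\rho^{n-1}$, where
$c_m\le4^m$ are the Catalan numbers. As $W_{k,n}$ has $\binom{n-1}{k-1}$ terms,
\eqref{eq-product} yields \eqref{eq-iterates} for constant $u$.

\emph{(3) General $u$.} We may assume $k<n$. The function
$\cI_N^{\,n-k}(\mathbf 1_{[s,T]}f)$ vanishes on $[0,s]$, and on $[s,T]$ it is the
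iterate of the constant $f$ with initial time $s$. Lemma \ref{lm-transfer} and
parts (1) and (2) hold on $[s,T]$ with the same constants, so its $Y_k$ norm is
at most $k\binom{n-1}{k-1}\rho^{n-k}\|f\|$. Now apply \eqref{eq-steps} and
Minkowski's inequality.
\end{proof}

For a sequence $F=(f_k)$ with $f_k\in Y_k$, put $(\cI_NF)_k=\cI_Nf_{k+1}$ and
\[
  \cW_NF=\sum_{j\ge0}\cI_N^{\,j}F,\qquad
  \|F\|_\omega=\sum_{k\ge1}\omega_k\|f_k\|_{Y_k},
\]
where $\omega_k>0$ are weights. We write $\|F\|_\xi$ if $\omega_k=\xi^k$. If
$\omega_{k+1}\ge\zeta\omega_k$ for some $\zeta>0$ and all $k$, then
$\omega_k\le\zeta^{k-n}\omega_n$ for $k\le n$. Hence \eqref{eq-iterates} and the
binomial theorem give
\begin{equation}\label{eq-W}
\begin{split}
  \|\cW_NF\|_\omega
  &\le\sum_{n\ge1}\sum_{k=1}^n\omega_k\,k\binom{n-1}{k-1}\rho^{n-k}\|f_n\|_{Y_n}\\
  &\le\sum_{n\ge1}n\,(1+\rho/\zeta)^{n-1}\omega_n\|f_n\|_{Y_n}.
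\end{split}
\end{equation}

\begin{proposition}\label{prp-limit}
Let $\xi_1>0$ satisfy $\xi_1+\rho<\xi'$, and let $G_N\to\Gamma_0$ in
$\cH^1_{\xi'}$. Then $F:=\cW_\infty\Gamma_0$ satisfies
\[
  \|F\|_{\xi_1}<\infty,\qquad F=\Gamma_0+\cI_\infty F,\qquad
  \|\cW_NG_N-F\|_{\xi_1}\to0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq-W} with $\omega_k=\xi_1^k$ and $\zeta=\xi_1$, we have
$\|\cW_NG\|_{\xi_1}\le C\|G\|_{\cH^1_{\xi'}}$ for time independent $G$, uniformly
in $N\le\infty$. We may therefore assume $G_N=\Gamma_0$. Each term
$\cI_N^{\,n-k}\gamma_0^{(n)}$ converges in $Y_k$, and \eqref{eq-W} supplies a
summable majorant. The equation for $F$ follows by applying the bounded operator
$\cI_\infty:Y_{k+1}\to Y_k$ to the series.
\end{proof}

\section{Propagation of the energy bound}\label{sec-energy}

\begin{lemma}\label{lm-energy}
Under the assumptions of Theorem \ref{thm-main}, there is $b=b(b_0,V)\ge1$ such
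that for all large $N$,
\[
  \sup_{0\le t\le1}\|\gamma_N^{(k)}(t)\|\le b^k,\qquad 1\le k\le\tfrac12(\log N)^2.
\]
\end{lemma}

\begin{proof}
Fix $k$, put $\theta=(N-2k+1)/N\in(0,1)$, and define
\[
  E_{ij}=2-\Delta_{x_i}-\Delta_{x_j}+\theta V_{ij},\qquad
  \cE=\prod_{l=1}^kE_{2l-1,2l},\qquad e(t)=\la\Phi_N(t),\cE\Phi_N(t)\ra.
\]
The factors of $\cE$ are positive and act on disjoint variables. Since $V\ge0$,
Lemma \ref{lm-crude}(c) and the symmetry of $\Phi_N$ imply
\begin{equation}\label{eq-sandwich}
  \|D_k\Phi_N(t)\|^2\le e(t)\le C^k\|D_{2k}\Phi_N(t)\|^2.
\end{equation}
We will show that
\begin{equation}\label{eq-Gronwall}
  e(t)\le\exp(Ck^2N^{-\sigma}t)\,e(0).
\end{equation}
By \eqref{eq-HS}, \eqref{eq-H2} and \eqref{eq-sandwich}, this gives
$\|\gamma_N^{(k)}(t)\|\le2(Cb_0^2)^k$ for large $N$, as required. Both sides of
\eqref{eq-Gronwall} are continuous in $\Phi_N(0)\in(H^1)^{\otimes N}$, so we may
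assume $\Phi_N(0)\in H^\infty(\R^{3N})$. The flow preserves this space, and
$\dot e=i\la\Phi_N,[H_N,\cE]\Phi_N\ra$.

Let $X_0=\{2k+1,\dots,N\}$ and $X_l=X_0\cup\{2l-1,2l\}$, and let $H_X$ collect
the terms of $H_N$ that involve only particles in $X$. Then
\[
  H_N=\sum_{l=1}^kH_{X_l}-(k-1)H_{X_0}+\frac1N\sum\nolimits'V_{ij},
\]
where $\sum'$ runs over those $i<j\le2k$ that belong to different pairs
$\{2l-1,2l\}$. The operator $H_{X_0}$ commutes with $\cE$. For $l\ge1$, the number
\[
  \Big\la\Phi_N,[H_{X_l},E_{ij}]\prod_{m\ne l}E_{2m-1,2m}\,\Phi_N\Big\ra
\]
is the same for all $i<j$ in $X_l$, by symmetry. It is therefore zero, because
our choice of $\theta$ gives
\[
  \sum_{i<j\text{ in }X_l}E_{ij}=(|X_l|-1)\big(|X_l|+H_{X_l}\big).
\]
Taking $(i,j)=(2l-1,2l)$, we see that $H_{X_l}$ does not contribute to $\dot e$.
Hence
\begin{equation}\label{eq-edot}
  |\dot e|\le\frac2N\sum\nolimits'\|\cE^{1/2}\Phi_N\|\,\|\cE^{1/2}V_{ij}\Phi_N\|.
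\end{equation}

We have $\|\cE^{1/2}\Psi\|=\|Z_1\cdots Z_k\Psi\|$, where $Z_l$ is the vector of
operators
\[
  Z_l=\big(\sqrt2,\ \nabla_{x_{2l-1}},\ \nabla_{x_{2l}},\
  (\theta V_{2l-1,2l})^{1/2}\big).
\]
The potential $V_{ij}$ commutes with all entries except $\nabla_{x_i}$ and
$\nabla_{x_j}$. The product rule, applied exactly as in Lemma \ref{lm-crude}(b),
gives $\|\cE^{1/2}V_{ij}\Psi\|\le CN^{4\beta}\|\cE^{1/2}\Psi\|$. Thus
\eqref{eq-edot} yields $|\dot e|\le Ck^2N^{-\sigma}e$, and \eqref{eq-Gronwall}
follows.
\end{proof}

\section{Comparing the BBGKY with the Hartree hierarchy}\label{sec-compare}

With $b$ as in Lemma \ref{lm-energy}, set
\[
  \xi_1=\tfrac12(\xi+\xi'),\qquad \zeta=\min\{\xi_1,(3b^2)^{-1}\}.
\]
Choose $T_0\le1$ so that for $T\le T_0$, the number $\rho=8C_*T^{1/2}$ satisfies
\begin{equation}\label{eq-T}
  \rho<\xi'-\xi_1,\qquad \rho\le\frac{\sigma\zeta}{4a}.
\end{equation}

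\begin{proposition}\label{prp-compare}
Under the assumptions of Theorem \ref{thm-main}, let $T\le T_0$ and
$F=\cW_\infty\Gamma_0$. Then
\[
  \lim_{N\to\infty}\|U(-t)P_{\le K(N)}\Gamma_N(t)-F\|_{\xi_1}=0.
\]
\end{proposition}

\begin{proof}
Let $M=\lceil a\log N\rceil$ and $L=2M$. We use the weights
\[
  \omega_k=\xi_1^k\quad(k\le M),\qquad \omega_k=\xi_1^M\zeta^{k-M}\quad(k>M).
\]
By the choice of $\zeta$ and \eqref{eq-T},
\begin{equation}\label{eq-weights}
  \zeta\omega_k\le\omega_{k+1},\quad \omega_k\le\xi_1^k,\quad
  \omega_Lb^L\le3^{-M}\le N^{-1},\quad (1+\rho/\zeta)^L\le CN^{\sigma/2}.
\end{equation}
Put $F_N(t)=U(-t)P_{\le L}\Gamma_N(t)$, and define $R_N$ by
$F_N=F_N(0)+\cI_NF_N+R_N$. Both sequences have $C^1$ components, which vanish for
$k>L$. In particular, their norms are finite, and $L$ iterations give
\begin{equation}\label{eq-split}
  F_N=\cW_NF_N(0)+\cW_NR_N.
\end{equation}
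Since $F_N(0)\to\Gamma_0$ in $\cH^1_{\xi'}$, Proposition \ref{prp-limit} shows
that $\|\cW_NF_N(0)-F\|_{\xi_1}\to0$. We claim that
$d_N:=\|\cW_NR_N\|_\omega\to0$ as well.

We have $R_N(0)=0$. By the BBGKY hierarchy, the $k$-th component of
$iU(t)\dot R_N(t)$ is
\[
  \big((B_N-Q_N)P_{\le L}\Gamma_N\big)^{(k)}
  +\delta_{k,L}\,\frac{N-L}N\,(Q_N\Gamma_N)^{(L)}.
\]
We bound the first term by \eqref{eq-error}, and the second by \eqref{eq-Q} and
Lemma \ref{lm-energy} at level $L+1$. With \eqref{eq-weights}, this gives
\[
  \|R_N\|_\omega\le CL^2N^{-\sigma}\|F_N\|_\omega+CLN^{4\beta}\omega_Lb^{L+1}
  \le CL^2N^{-\sigma}\big(1+\|F_N\|_\omega\big).
\]
Moreover, $\|F_N\|_\omega\le C+d_N$ by \eqref{eq-split}. Therefore \eqref{eq-W}
and \eqref{eq-weights} imply
\[
  d_N\le L(1+\rho/\zeta)^L\|R_N\|_\omega\le CL^3N^{-\sigma/2}(1+d_N),
\]
which proves the claim. Finally, $\omega_k=\xi_1^k$ for $k\le K(N)$, so
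\[
  \|P_{\le K(N)}F_N-F\|_{\xi_1}
  \le d_N+\|\cW_NF_N(0)-F\|_{\xi_1}+\|F-P_{\le K(N)}F\|_{\xi_1}\to0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Let $T_0$, $\xi_1$ and $F$ be as in Section \ref{sec-compare}, and set
$\Gamma(t)=U(t)F(t)$. Since the $Y_k$ norm dominates the supremum norm, we have
$\Gamma\in C(I;\cH^1_\xi)$, and Proposition \ref{prp-compare} gives
\eqref{eq-lim1}. In particular, the components of $\Gamma$ are symmetric and
positive semidefinite.

For any sequence $G=(g_k)$, Lemma \ref{lm-transfer} and $\xi<\xi_1$ imply
\begin{equation}\label{eq-QY}
  \|Q_NU(t)G(t)\|_{L^2_{t\in I}\cH^1_\xi}
  \le C_*\sum_{k\ge1}k\,\xi^k\|g_{k+1}\|_{Y_{k+1}}\le C\|G\|_{\xi_1}.
\end{equation}
By the same lemma, each component of $Q_N\Gamma$ converges in
$L^2(I;\g^{\otimes k})$. With \eqref{eq-QY} for $G=F$ as a majorant, $Q_N\Gamma$
converges in $L^2_{t\in I}\cH^1_\xi$. Its limit is $B\Gamma$, and applying $U(t)$
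to $F=\Gamma_0+\cI_\infty F$ gives \eqref{eq-GP}.

It remains to prove \eqref{eq-lim2}. With $K=K(N)$,
\[
  B_NP_{\le K}\Gamma_N-B\Gamma
  =(B_N-Q_N)P_{\le K}\Gamma_N+Q_N(P_{\le K}\Gamma_N-\Gamma)+(Q_N\Gamma-B\Gamma).
\]
In $L^2_{t\in I}\cH^1_\xi$, the first term is $O(K^2N^{-\sigma})$ by
\eqref{eq-error} and \eqref{eq-lim1}. The second tends to zero by \eqref{eq-QY}
and Proposition \ref{prp-compare}. We have just shown that the third tends to
zero. This proves Theorem \ref{thm-main}. \qed

\appendix

\section{The Strichartz estimate}

The following is the estimate of Klainerman and Machedon \cite[Theorem 1.3]{KM},
with inhomogeneous derivatives and a general potential. We follow their reduction
to a weighted surface integral, and then bound that integral directly.

For $f(x,x';y,y')\in\g\otimes\g$, let $p_1,p',p_2,p_3$ be the Fourier variables
dual to $x,x',y,y'$, and let $m_v$ be the Fourier multiplier
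$\widehat v(p_2+p_3)$.

\begin{lemma}\label{lm-Str}
There is an absolute constant $C$ such that for $v\in L^1\cap H^1$ and
$f\in\g\otimes\g$,
\[
  \|\cB_vU(t)f\|_{L^2(\R;\g)}\le C\|m_vf\|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm-crude}(a) and Fatou's lemma, we may assume that $f$ is a
Schwartz function. The two terms in \eqref{eq-Bv} are related by exchanging
primed and unprimed variables and reversing time, so we treat the first. Up to a
constant and a phase, its Fourier transform at $(p,p')$ is
\[
  \iint e^{-it\Omega}\,\widehat{m_vf}(p_1,p';p_2,p_3)\,dp_2\,dp_3,
\]
where $p_1=p-p_2-p_3$ and $\Omega=|p_1|^2+|p_2|^2-|p_3|^2$. By Plancherel in $t$
and Cauchy-Schwarz on the level sets of $\Omega$, it suffices to show that,
uniformly in $\tau$ and $p$,
\begin{equation}\label{eq-J}
  J:=\la p\ra^2\iint
  \frac{\delta(\tau-\Omega)\,dp_2\,dp_3}{\la p_1\ra^2\la p_2\ra^2\la p_3\ra^2}\le C.
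\end{equation}

Split the integral according to which of $p_1,p_2,p_3$ is shortest. Call that
vector $q$ and the other two $r,s$, so that $r+s=p-q$, and use $(q,r)$ as
variables of integration. With $R=\la p\ra+\la q\ra$, we have
$\max(\la r\ra,\la s\ra)\ge R/4$. We claim that for $q\ne p$,
\begin{equation}\label{eq-inner}
  \int_{|r|,|s|\ge|q|}\frac{\delta(\tau-\Omega)\,dr}{\la r\ra^2\la s\ra^2}
  \le\frac C{|p-q|\,R^{3/2}\la q\ra^{1/2}}.
\end{equation}
The left side is an integral over $\Sigma=\{r:\Omega=\tau\}$ with respect to
$dS/|\nabla_r\Omega|$. If $q$ is $p_1$ or $p_2$, then $\Sigma$ is a plane and
$|\nabla_r\Omega|=2|p-q|$. If $q=p_3$, then $\Sigma$ is a sphere of radius
$\ell=|r-s|/2$, and $|\nabla_r\Omega|=4\ell$.

Suppose first that $|\nabla_r\Omega|\ge|p-q|$. We use
\[
  \la r\ra^{-2}\la s\ra^{-2}\le CR^{-3/2}\big(\la r\ra^{-5/2}+\la s\ra^{-5/2}\big).
\]
A plane or sphere has area at most $C\lambda^2$ inside any ball of radius
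$\lambda$. Summing over dyadic shells gives
$\int_{\Sigma\cap\{|r|\ge|q|\}}\la r\ra^{-5/2}dS\le C\la q\ra^{-1/2}$, and
likewise for $s$. This proves \eqref{eq-inner} in the first case.

Otherwise $\Sigma$ is a sphere on which $2|r-s|<|r+s|$. Then $|r|$ and $|s|$ are
comparable, so both $\la r\ra$ and $\la s\ra$ are at least $R/C$. As
$\ell\le|p-q|\le R$, the left side of \eqref{eq-inner} is at most
$C\ell R^{-4}\le CR^{-3}$, which again implies \eqref{eq-inner}.

By \eqref{eq-inner} and Newton's theorem for radial densities,
\[
  J\le C\la p\ra^{1/2}\int\frac{dq}{|p-q|\,\la q\ra^{5/2}}
   =C\la p\ra^{1/2}\int\frac{dq}{\max(|p|,|q|)\,\la q\ra^{5/2}}\le C.\qedhere
\]
\end{proof}

\section{Remarks on the energy hypothesis}\label{app-energy}

The following two observations support Remark \ref{rm-compare}. They are not used
in the proof of Theorem \ref{thm-main}.

\begin{remark}
Condition \eqref{eq-H2} follows from the moment bound
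$\la\Phi_N(0),H_N^k\Phi_N(0)\ra\le C^kN^k$, $k\le N$, assumed in \cite{CT,CH3}.
This is the energy estimate of \cite{ESY}, and we check that it holds uniformly
for $k\le(\log N)^2$. Let $h=1+H_N/N$, and let $\Psi\in H^\infty$ be symmetric. At
most $kN$ of the $V_{ij}$ fail to commute with $D_k$. Hence
\[
  \|[D_k,h]\Psi\|\le CkN^{-\sigma}\|D_k\Psi\|,\qquad
  \la D_k\Psi,hD_k\Psi\ra\ge\tfrac{N-k}N\|D_{k+1}\Psi\|^2,
\]
by the proof of Lemma \ref{lm-crude}(b) and by $V\ge0$, respectively. For large
$N$, it follows that $\|D_{k+1}\Psi\|^2\le2\|D_k\Psi\|\,\|D_kh\Psi\|$. Since
$\|h\Psi\|\,\|h^k\Psi\|\le\|\Psi\|\,\|h^{k+1}\Psi\|$, induction gives
$\|D_k\Psi\|^2\le2^k\|\Psi\|\,\|h^k\Psi\|$, and \eqref{eq-H2} follows by density.

Unlike the moment bound, \eqref{eq-H2} also holds for
$\Phi_N(0)=\phi^{\otimes N}$ with any normalized $\phi\in H^1$.
\end{remark}

\begin{remark}
Convergence of the data, even in $\cH^2_{\xi'}$, does not imply that the constant
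$b_1'$ of \cite{CP} is finite. Take normalized $\phi,\chi\in C_c^\infty(\R^3)$
with disjoint supports, and $p_N\in\R^3$ with $|p_N|=2^N$. Let
$\Psi_1,\dots,\Psi_m$ be translates of the normalized symmetrization of
$(e^{ip_N\cdot x}\chi)\otimes\phi^{\otimes(N-1)}$, whose one-particle supports
are disjoint from each other and from that of $\phi$. Set
\[
  \Phi_N(0)=(1-N^{-1})^{1/2}\phi^{\otimes N}+(Nm)^{-1/2}\sum_{i=1}^m\Psi_i.
\]
Then $\|\gamma_N^{(N)}(0)\|_{H^2_N}\le C^N$. For $k<N$, the marginal
$\gamma_N^{(k)}(0)$ differs from $(1-N^{-1})(|\phi\ra\la\phi|)^{\otimes k}$ by at
most $C^Nm^{-1/2}$ in $H^2_k$. If $m=m(N)$ grows fast enough and $\xi'$ is small,
then $\Gamma_N(0)$ converges in $\cH^2_{\xi'}$. However,
$\tr(S^{(1,1)}\gamma_N^{(1)}(0))\ge4^N/(CN^2)$ is unbounded.
\end{remark}

\end{document}
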